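\documentclass[12pt]{amsart}
\usepackage{amsmath, amscd, amssymb, amsthm, amsfonts}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kom}{Kom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\kk}{\Bbbk}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}
\title[Categorified Symmetrizers of Finite Coxeter Groups]{Endomorphisms of the Categorified Symmetrizer of a Finite Coxeter Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

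\begin{abstract}
The Hecke algebra of a finite Coxeter group $W$ contains an idempotent generalizing the Young symmetrizer and the Jones-Wenzl projector. It is categorified by a semi-infinite complex $P$ of Soergel bimodules, the limit of the powers of the full twist. The endomorphism ring of $P$ has been computed in types $A$ and $B$. We determine it for every finite Coxeter group, in characteristic zero and in characteristic prime to $|W|$: it is a polynomial ring, with one generator of bidegree $(2-2d,2d)$ for each degree $d$ of $W$. The proof is uniform, and rests on a version of Hopf's theorem on the cohomology of compact groups. As applications we compute the stable Khovanov-Rozansky homology of torus braids in Hochschild degree zero in all finite types, and we build $P$ from copies of a single bounded complex.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{So} Wolfgang Soergel realized the Hecke algebra of a Coxeter group $W$ as the Grothendieck ring of a category of graded bimodules. Rouquier \cite{Rou} lifted the braid group to chain complexes of these bimodules, and Khovanov \cite{Kh} showed that for the symmetric group their Hochschild homology is the triply graded link homology of Khovanov and Rozansky. Idempotents of the Hecke algebra do not lift in the same way, because they have denominators. The remedy, introduced for the Jones-Wenzl projectors by Cooper and Krushkal \cite{CK}, by Rozansky \cite{Roz} and by Frenkel, Stroppel and Sussan \cite{FSS}, is to expand the denominators as power series and to allow complexes which are infinite in one direction.

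When $W$ is finite the basic idempotent is the \emph{symmetrizer} $p$, which is annihilated by all of the Kazhdan-Lusztig generators $b_s$. For a group of rank one,
\begin{equation}\label{rank one series}
p\;=\;1-\frac{1}{q+q^{-1}}\,b_s\;=\;1-q\,b_s+q^3b_s-q^5b_s+\cdots .
\end{equation}
For every finite $W$ there is a complex $P$ categorifying $p$, and it is unique up to homotopy \cite{H2,H3}. It can be obtained as a limit of powers of the full twist, see \cite{LW2}. The first question about $P$ which has no counterpart in the Hecke algebra is to find its ring of endomorphisms.

For the symmetric groups this was done by Hogancamp \cite{H1}. The answer, a polynomial ring, determines the stable homology of torus links. The recursion behind it went on to play an important part in the computation of the homology of torus links \cite{EH1} and in the diagonalization of the full twist \cite{EH2}. Very recently \c{C}ataltepe \cite{Ca} found a similar recursion in type $B$ and proved that the endomorphism ring is polynomial there as well. To our knowledge the problem has remained open in type $D$ and in the exceptional types. Both recursions adjoin one variable to the ring of a maximal parabolic subgroup. As we will see in section \ref{examples section}, the answer in types $D$, $E$, $F$ and $H$ does not have this form.

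In this paper we solve the problem for all finite Coxeter groups at once. If $d_1,\ldots,d_r$ are the degrees of $W$, then the ring of homotopy classes of endomorphisms of $P$ is
$$\kk[u_1,\ldots,u_r],$$
where $u_i$ has homological degree $2-2d_i$ and $q$-degree $2d_i$. Here the field $\kk$ may have any characteristic which does not divide $|W|$. Moreover, the Koszul complex of the maps $u_i$ is homotopy equivalent to a bounded complex $Q$, whose endomorphisms form an exterior algebra. The precise statement is theorem \ref{main theorem}. The following table compares it with the corresponding facts in the Hecke algebra.

\begin{center}
\begin{tabular}{@{\extracolsep{20pt}}ll}
\underline{Hecke algebra} & \underline{Complexes of Soergel bimodules}\\[3pt]
$b_s\,p=0$ & $B_s\otimes P\simeq 0$\\
denominators $1-q^{2d_i}$ & polynomial generators $u_i$\\
$p'=\prod_i(1-q^{2d_i})\,p$ is integral & $Q\simeq\bigotimes_i\Cone(u_i)$ is bounded\\
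$p=p'/\prod_i(1-q^{2d_i})$ & $P\simeq\kk[u_1,\ldots,u_r]\otimes Q$, twisted
\end{tabular}
\end{center}

The proof, given in section \ref{proof section}, starts from $Q$ rather than from $P$. We define $Q$ by a universal property. This property makes the copies of the identity bimodule in $Q$ into a finite dimensional connected Hopf algebra, and the argument of Hopf \cite{Ho} and Borel \cite{Bo} shows that this algebra is exterior on odd generators. We then realize the generators one at a time by endomorphisms of $P$; the obstructions vanish for reasons of parity. Thus $Q$ and $P$ are related as the cohomology of a compact Lie group is related to the homology of its loop space, although for $H_3$ and $H_4$ there is no such group. No use is made of the classification of Coxeter groups, of geometry, or of Soergel's conjecture.

Two applications are given. In section \ref{stable section} we compute, in an explicit range of degrees, the Hochschild degree zero part of the Khovanov-Rozansky homology of long positive braids of any finite type. This includes the torus braids, that is, the powers of a Coxeter element. In section \ref{periodic section} we show that $Q$ is a quasi-idempotent and that $P$ is assembled from copies of $Q$ indexed by the monomials in the $u_i$.

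We close with some comments on related work. The characterization of a projector as a complex which kills all non-identity objects, and the deduction of idempotence and uniqueness from it, go back to \cite{CK}; the general theory is developed in \cite{H2,H3}. These facts are recalled with proofs in section \ref{main theorem section}. In type $A$ the complex $Q$ and the periodic structure of $P$ are due to Hogancamp \cite{H1}. His theorem also covers integer coefficients and the higher Hochschild degrees, and we do not treat either of these here. Finally, Koszul duality \cite{BGS,Ma,RV} relates the quotient of the Hecke category by the bimodules $B_s$ to modules over a coinvariant algebra. This should give another approach to the main theorem, but we do not use it.

\section{The Hecke Algebra and Soergel Bimodules}\label{background section}

Here we fix notation and state the results which are quoted from the literature. Section \ref{local lemmas} contains three lemmas on chain complexes that are needed in all later sections.

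\subsection{The Hecke Algebra}
Let $(W,S)$ be a finite Coxeter system of rank $r\geq 1$, with length function $\ell$. The \emph{degrees} $d_1,\ldots,d_r$ of $W$ are the degrees of the basic invariants of its real reflection representation. They satisfy \cite[Chapter 3]{Hu}
\begin{equation}\label{poincare}
(1-q^2)^r\sum_{w\in W}q^{2\ell(w)}=\prod_{i=1}^r(1-q^{2d_i}),\qquad |W|=d_1\cdots d_r .
\end{equation}
The Hecke algebra is the $\mathbb{Z}[q,q^{-1}]$-algebra generated by elements $\delta_s$, $s\in S$, subject to the braid relations and to $(\delta_s+q)(\delta_s-q^{-1})=0$. Write $\delta_w$ for the product of generators along a reduced word for $w$, and set $b_s=\delta_s+q$. The symmetrizer is
$$p=\sum_{w\in W}(-q)^{\ell(w)}\delta_w\Big/\sum_{w\in W}q^{2\ell(w)} .$$
It satisfies $p^2=p$ and $b_sp=pb_s=0$ for all $s$.

\subsection{Soergel Bimodules}\label{soergel section}
Throughout the paper $\kk$ is an infinite field whose characteristic does not divide $|W|$; in particular the characteristic is not $2$. We fix a representation $V$ of $W$ over $\kk$ which is reflection faithful in the sense of \cite{So}: it is faithful, and the elements whose fixed space is a hyperplane are exactly the reflections. Let $\alpha_s\in V^*$ be an equation for the hyperplane fixed by $s$. We assume that $\{\alpha_s\}_{s\in S}$ is a basis of $V^*$. The geometric representation over $\kk=\mathbb{R}$ has these properties for every finite $W$.

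Let $R=\Sym(V^*)$, with $V^*$ in degree $2$, and let $R_+$ be the ideal generated by $V^*$. The symbol $q$ denotes the functor which raises degrees by one, and $\Hom(M,N)$ denotes the graded space of bimodule maps of all degrees. Set
$$B_s=q^{-1}R\otimes_{R^s}R .$$
Tensor products of bimodules are taken over $R$, and the sign $\otimes$ is often omitted. A product $B_{s_1}\cdots B_{s_n}$ is a \emph{Bott-Samelson bimodule of length $n$}. The category $\cS$ of Soergel bimodules consists of the direct summands of finite sums of shifted Bott-Samelson bimodules. We use the following facts from \cite{So}.
\begin{enumerate}
\item $\cS$ is a Krull-Schmidt category. Up to shift its indecomposable objects are bimodules $B_w$, $w\in W$, with $B_1=R$.
\item Each $\Hom(M,N)$ is a finitely generated right $R$-module.
\item The functors $B_s\otimes-$ and $-\otimes B_s$ are self-adjoint, and $B_sB_s\cong qB_s\oplus q^{-1}B_s$.
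\end{enumerate}

Let $\cI\subset\cS$ consist of the summands of sums of shifted Bott-Samelson bimodules of positive length. It is closed under tensor product, on either side, with objects of $\cS$.

\begin{lemma}\label{ideal lemma}
An element of $R=\Hom(R,R)$ factors through an object of $\cI$ if and only if it lies in $R_+$.
\end{lemma}

\begin{proof}
The elements which factor through $\cI$ form an ideal. It contains $2\alpha_s$, which is the composition of the map $R\to B_s$, $1\mapsto\alpha_s\otimes1+1\otimes\alpha_s$, with multiplication. Conversely, consider maps $f\colon R\to R\otimes_{R^s}M$ and $g\colon R\otimes_{R^s}M\to R$. Since $1,\alpha_s$ is a basis of $R$ over $R^s$, there is a unique expression $f(1)=1\otimes m_0+\alpha_s\otimes m_1$. The equation $\alpha_sf(1)=f(1)\alpha_s$ gives $m_0=m_1\alpha_s$, so that $gf(1)=2\alpha_s\,g(1\otimes m_1)\in R_+$.
\end{proof}

It follows that $R\notin\cI$, and that every Soergel bimodule is the direct sum of an object of $\cI$ and of shifted copies of $R$. The multiplicity of $R$ is recorded by the graded vector space
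$$\omega(M)=\Hom(R,M)\big/(\text{maps which factor through }\cI).$$
We have $\omega(R)=\kk$ and $\omega(N)=0$ for $N\in\cI$. The tensor product of maps defines a natural transformation $\omega(M)\otimes\omega(M')\to\omega(MM')$. It is an isomorphism for indecomposable $M$ and $M'$, so $\omega$ is a monoidal functor.

\subsection{Chain Complexes}
Let $\Kom$ be the category of bounded above complexes over $\cS$. Differentials raise the homological degree by one and preserve the $q$-degree. The functor $t$ raises homological degrees by one, so the cone of a map $X\to Y$ has underlying object $t^{-1}X\oplus Y$. The words \emph{even} and \emph{odd}, the Koszul sign rule and superscripts all refer to the homological degree.

For $X,Y\in\Kom$ let $\Hom(X,Y)$ be the usual bigraded complex of homogeneous maps, and let $[X,Y]$ be its homology. An element of $[X,Y]$ of bidegree $(n,a)$ is a homotopy class of degree preserving chain maps $t^nq^aX\to Y$. To each complex we attach two bigraded vector spaces,
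$$\pi(X)=[R,X],\qquad \Omega(X)=\text{the homology of }\omega(X).$$
The quotient map $\Hom(R,X)\to\omega(X)$ induces a natural map
$$h\colon\pi(X)\to\Omega(X).$$
Both functors take distinguished triangles to long exact sequences, and the K\"unneth formula gives $\Omega(X\otimes Y)=\Omega(X)\otimes\Omega(Y)$.

\subsection{Rouquier Complexes}\label{rouquier section}
The two maps in the proof of lemma \ref{ideal lemma} define complexes
$$F_s=\big(\,\underline{B_s}\to q^{-1}R\,\big),\qquad E_s=\big(\,qR\to\underline{B_s}\,\big),$$
where the underlined terms are in homological degree zero. Up to homotopy they are inverse to each other and satisfy the braid relations \cite{Rou}. For each $w\in W$ choose a reduced word $s_1\cdots s_n$, and set $F_w=F_{s_1}\cdots F_{s_n}$ and $E_w=E_{s_1}\cdots E_{s_n}$. Since $E_w$ is invertible, right multiplication is an isomorphism $R\cong[E_w,E_w]$. We will need the formula conjectured by Rouquier and proved by Libedinsky and Williamson \cite{LW1}:
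\begin{equation}\label{rouquier formula}
[F_x,E_y]=0\quad\text{whenever }x\neq y .
\end{equation}

\subsection{Lemmas on Local Complexes}\label{local lemmas}
Let $\Phi$ be a linear contravariant functor from $\cS$ to complexes of graded vector spaces, compatible with shifts. An example is $\Phi=\Hom(-,X)$. For $Y\in\Kom$ let $\Phi(Y)$ be the product total complex of the $\Phi(Y^i)$.

\begin{lemma}{(Termwise Acyclicity)}\label{termwise}
If $\Phi(Y^i)$ is acyclic for every $i$ then so is $\Phi(Y)$. In particular, if $[M,X]=0$ for all $M\in\cS$ then $X\simeq0$.
\end{lemma}

\begin{proof}
Let $(f_i)$, $f_i\in\Phi(Y^i)$, be a cycle. We construct a primitive $(g_i)$ by descending induction on $i$, which can begin because $Y$ is bounded above. Once $g_{i+1}$ has been chosen, $f_i\pm\Phi(d_Y)g_{i+1}$ is a cycle of $\Phi(Y^i)$, and we take for $g_i$ a primitive of it. For the last statement let $\Phi=\Hom(-,X)$ and $Y=X$.
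\end{proof}

\begin{definition}
A complex $X\in\Kom$ is \emph{local} if $[N,X]=0$ for all $N\in\cI$.
\end{definition}

\begin{lemma}\label{local equivalent}
The following are equivalent: $X$ is local; $B_sX\simeq0$ for all $s\in S$; $XB_s\simeq0$ for all $s\in S$. If $X$ is local then so are $XY$ and $YX$, for any $Y\in\Kom$.
\end{lemma}

\begin{proof}
By adjunction $[B_sM,X]\cong[M,B_sX]$ and $[MB_s,X]\cong[M,XB_s]$. The equivalences now follow from lemma \ref{termwise}, and they imply the last statement.
\end{proof}

\begin{lemma}{(Hurewicz Lemma)}\label{hurewicz}
Let $X$ be local and let $n\in\mathbb{Z}$.
\begin{enumerate}
\item $\Omega^i(X)=0$ for all $i>n$ if and only if $\pi^i(X)=0$ for all $i>n$. In this case $h\colon\pi^n(X)\to\Omega^n(X)$ is an isomorphism.
\item A map between local complexes which induces an isomorphism on $\Omega$, or on $\pi$, is a homotopy equivalence.
\end{enumerate}
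\end{lemma}

\begin{proof}
Suppose that $X^i=0$ for $i>m$, and let $d\colon X^{m-1}\to X^m$ be the last differential. Every map to $X^m$ is a cycle. Since $X$ is local, every map to $X^m$ which factors through $\cI$ lifts along $d$. Hence $h\colon\pi^m(X)\to\Omega^m(X)$ is an isomorphism.

If these two groups vanish, then all maps to $X^m$ from $R$ and from objects of $\cI$ lift along $d$. So the identity of $X^m$ lifts, and $d$ is a split surjection. Cancelling $X^m$ gives a homotopy equivalent complex which ends in degree $m-1$. Part (1) follows by repeating this until $m=n$.

In (2) the cone $Z$ of the map is local, and by (1) either hypothesis gives $\pi(Z)=0$. Therefore $[M,Z]=0$ for all $M\in\cS$, and $Z\simeq0$ by lemma \ref{termwise}.
\end{proof}

\section{Categorified Symmetrizers and the Main Theorem}\label{main theorem section}

The two complexes studied in this paper are defined by parallel conditions. In the first the space $\Omega$ is as small as possible, and in the second the space $\pi$ is.

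\begin{definition}\label{symmetrizer def}
Consider local complexes $X\in\Kom$ such that $X^0=R$ and $X^i=0$ for $i>0$.
\begin{enumerate}
\item Such a complex $P$ is a \emph{symmetrizer} if $P^i\in\cI$ for all $i<0$.
\item Such a complex $Q$ is a \emph{finite symmetrizer} if $\pi(Q)$ is one dimensional, spanned by the inclusion of $Q^0$.
\end{enumerate}
We denote the inclusions of the degree zero terms by $\eta\colon R\to P$ and $\iota\colon R\to Q$.
\end{definition}

We check below that $P$ and $Q$ exist and are unique up to homotopy. Note that boundedness is not part of the definition of $Q$. Our main result is the following.

\begin{theorem}\label{main theorem}
Let $W$ be a finite Coxeter group with degrees $d_1,\ldots,d_r$, and let $\kk$ and $V$ be as in section \ref{soergel section}.
\begin{enumerate}
\item $[P,P]$ is a polynomial ring $\kk[u_1,\ldots,u_r]$, in which $u_i$ has bidegree $(2-2d_i,\,2d_i)$.
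\item The finite symmetrizer may be chosen to be a bounded complex, and
$$Q\simeq\Cone(u_1)\otimes\cdots\otimes\Cone(u_r).$$
\item $[Q,Q]$ is an exterior algebra on $r$ generators, of bidegrees $(2d_i-1,\,-2d_i)$.
\end{enumerate}
\end{theorem}

The rest of this section collects the formal consequences of definition \ref{symmetrizer def}. Those concerning $P$ are known, see \cite{CK,H1,H2,H3}. The proof of the theorem in section \ref{proof section} depends only on sections \ref{background section} and \ref{main theorem section}.

\begin{proposition}{(Existence)}
There exist a symmetrizer and a finite symmetrizer.
\end{proposition}

\begin{proof}
Let $B=\bigoplus_{w\neq1}B_w$. Suppose that $P^i\to\cdots\to P^0=R$ has been constructed. The cycles in $\Hom(B,P^i)$ form a finitely generated graded $R$-module. A finite set of homogeneous generators defines a map $P^{i-1}\to P^i$, where $P^{i-1}$ is a sum of shifts of $B$. In the limit $[B,P]=0$, so $P$ is local.

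For $Q$ take the same first step $Q^{-1}\to Q^0=R$. By lemma \ref{ideal lemma} the cokernel of $\Hom(R,Q^{-1})\to\Hom(R,Q^0)$ is $\kk$. In all later steps use $R\oplus B$ in place of $B$.
\end{proof}

\begin{proposition}\label{absorption}
Let $X$ be a local complex. Then composition with $\eta$ is an isomorphism $[P,X]\cong\pi(X)$, and the maps $1\otimes\eta\colon X\to XP$ and $\eta\otimes1\colon X\to PX$ are homotopy equivalences.
\end{proposition}

\begin{proof}
The terms of the complex $P/P^0$ lie in $\cI$, so $[P/P^0,X]=0$ by lemma \ref{termwise}. Since $\Omega(P)=\kk$, the other two maps induce isomorphisms on $\Omega$, and lemma \ref{hurewicz} applies.
\end{proof}

In particular $PP\simeq P$, and any two symmetrizers satisfy $P\simeq PP'\simeq P'$. From now on we write
$$A=[P,P].$$
For local $X$ we identify $\pi(X)$ with $[P,X]$, which makes it a right $A$-module.

\begin{corollary}{(Commutativity)}\label{commutativity}
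The ring $A$ is graded commutative. If $X$ is local and $u\in A$ is even, then the endomorphism $1\otimes u$ of $XP\simeq X$ acts on $\pi(X)$ as right multiplication by $u$.
\end{corollary}

\begin{proof}
The equivalences $\eta\otimes1$ and $1\otimes\eta$ from $P$ to $PP$ have the same composition with $\eta$, so they define the same class $j\in[P,PP]$. Therefore $(u\otimes1)j=ju=(1\otimes u)j$ for all $u\in A$. The first claim follows, because $u\otimes1$ and $1\otimes v$ commute up to the Koszul sign. For the second, if $x\in[P,X]$ then
$$(1\otimes u)(1\otimes\eta)x=(x\otimes1)(1\otimes u)j=(x\otimes1)ju=(1\otimes\eta)xu.\qedhere$$
\end{proof}

By the Hurewicz lemma $\Omega^0(Q)=\kk$. Thus the projection of $\omega(Q)$ onto $\omega(Q^0)=\kk$ is a chain map. We denote it, and the map which it induces on homology, by $\varepsilon$.

\begin{proposition}{(Duality)}\label{duality}
For every $X\in\Kom$ the map
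$$[X,Q]\to\Omega(X)^*,\qquad f\mapsto\varepsilon\circ\Omega(f),$$
is an isomorphism onto the bigraded dual of $\Omega(X)$. In particular $Q$ is unique up to homotopy.
\end{proposition}

\begin{proof}
The same formula defines a natural chain map $\Hom(M,Q)\to\omega(M)^*$ for $M\in\cS$. By definition \ref{symmetrizer def} it is a quasi-isomorphism for $M=R$ and for $M\in\cI$, and hence for all $M$. Apply lemma \ref{termwise} to its cone.
\end{proof}

\section{Examples}\label{examples section}

\subsection{Rank One}
In this case everything can be written down, compare \cite{H1}. Let $W=\{1,s\}$ and $x_\pm=\alpha_s\otimes1\pm1\otimes\alpha_s$. The series (\ref{rank one series}) is the Euler characteristic of
$$P=\Big(\cdots\xrightarrow{\;x_-\;}q^5B_s\xrightarrow{\;x_+\;}q^3B_s\xrightarrow{\;x_-\;}qB_s\longrightarrow\underline{R}\,\Big).$$
The only degree of $W$ is $2$. The generator $u\colon t^{-2}q^4P\to P$ is the identity on each copy of $B_s$, and it sends $1\in q^4R$ to $x_+\in q^3B_s$. Cancelling the identity maps in its cone leaves
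$$Q=\Big(q^4R\longrightarrow q^3B_s\xrightarrow{\;x_-\;}qB_s\longrightarrow\underline{R}\,\Big).$$
The two copies of $R$ in $Q$ are three steps apart, like the cohomology classes of $\mathrm{SU}(2)$.

\subsection{The Remaining Types}
The homological periods $2d_i-2$ of the generators of $A$ are listed below for the irreducible groups other than $A_n$ and $B_n$.

\begin{center}
\begin{tabular}{@{\extracolsep{12pt}}lll}
\underline{Type} & \underline{Degrees} & \underline{Periods}\\[3pt]
$D_n$ & $2,4,\ldots,2n-2$ and $n$ & $2,6,\ldots,4n-6$ and $2n-2$\\
$E_6$ & $2,5,6,8,9,12$ & $2,8,10,14,16,22$\\
$E_7$ & $2,6,8,10,12,14,18$ & $2,10,14,18,22,26,34$\\
$E_8$ & $2,8,12,14,18,20,24,30$ & $2,14,22,26,34,38,46,58$\\
$F_4$ & $2,6,8,12$ & $2,10,14,22$\\
$H_3$ & $2,6,10$ & $2,10,18$\\
$H_4$ & $2,12,20,30$ & $2,22,38,58$\\
$I_2(m)$ & $2,m$ & $2,2m-2$
\end{tabular}
\end{center}

\begin{remark}
In types $A$ and $B$ the list of degrees is obtained by appending one entry to the list for a maximal parabolic subgroup. The recursions of \cite{H1} and \cite{Ca} reflect this. In types $D_n$ ($n\geq4$), $E$, $F$ and $H$ no maximal parabolic subgroup has this property. For instance, the degree $6$ of $E_7$ is not a degree of $E_8$.
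\end{remark}

\section{Stable Homology of Positive Braids}\label{stable section}

Normalize the Rouquier complexes by setting
$$T_s=t^{-1}qF_s=\big(\,qB_s\to\underline{R}\,\big),$$
and for a positive braid word $\beta=s_1\cdots s_n$ let $T_\beta=T_{s_1}\cdots T_{s_n}$. Up to an overall shift, $\pi(T_\beta)$ is the Hochschild degree zero part of the Khovanov-Rozansky homology of $\beta$. The convergence of long positive braids to a projector is a familiar phenomenon \cite{Roz,H1,LW2}. We include a short proof in order to have an explicit range.

\begin{lemma}\label{convergence}
Suppose that $\beta$ is a product of $m$ positive words, each of which contains every element of $S$. Then there is a map $T_\beta\to P$ whose cone is homotopy equivalent to a complex in degrees $\leq-m-1$.
\end{lemma}

\begin{proof}
We have $\Omega(T_\beta)=\kk$, so by lemma \ref{hurewicz} the inclusion $R\to T_\beta$ induces an equivalence $P\simeq T_\beta P$. The cone of $1\otimes\eta\colon T_\beta\to T_\beta P$ is equivalent to $T_\beta\otimes(P/P^0)$, and $P/P^0$ is a complex over $\cI$ in degrees $\leq-1$. It therefore suffices to prove the following. If $N$ is a complex over $\cI$ in degrees $\leq n$ and the word $\gamma$ contains every generator, then $T_\gamma N$ is equivalent to a complex over $\cI$ in degrees $\leq n-1$.

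The last term of $T_\gamma N$ is $N^n$. The last differential contains the multiplication map $qB_sN^n\to N^n$ as a component, for every $s$. On a bimodule of the form $R\otimes_{R^s}M$ this map has the section $f\otimes x\mapsto f\otimes1\otimes x$, and by naturality it has a section on every summand of such a bimodule. Each indecomposable summand of $N^n$ is a summand of this kind for some $s$. So the last differential is a split surjection, and $N^n$ can be cancelled.
\end{proof}

\begin{theorem}
Let $W$ be a finite Coxeter group and let $\beta$ be as in lemma \ref{convergence}. For example, $\beta$ may be the $m$th power of a Coxeter word. In homological degrees greater than $-m$ there is an isomorphism
$$\pi(T_\beta)\cong\kk[u_1,\ldots,u_r].$$
Thus as $m\to\infty$ the Poincar\'e series of $\pi(T_\beta)$ converges to
$$\prod_{i=1}^r\frac{1}{1-t^{2-2d_i}q^{2d_i}}.$$
More generally, for any bounded complex $X$ the groups $\pi(XT_\beta)$ stabilize in each homological degree to $\pi(XP)$, which is a finitely generated $\kk[u_1,\ldots,u_r]$-module.
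\end{theorem}

\begin{proof}
The stabilization follows from lemma \ref{convergence} and the long exact sequence of a cone, and $\pi(P)=A$ is given by theorem \ref{main theorem}. The complex $XP$ is an iterated cone of shifts of the finitely many complexes $X^iP\simeq\omega(X^i)\otimes P$. Since $A$ is noetherian, $\pi(XP)$ is finitely generated.
\end{proof}

\section{The Periodic Structure of the Symmetrizer}\label{periodic section}

In this section $Q$ is a bounded finite symmetrizer. By proposition \ref{filtration} below, its class in the Hecke algebra is $p'=\prod_i(1-q^{2d_i})\,p$. We categorify the equation $(p')^2=\prod_i(1-q^{2d_i})\,p'$, and then the expansion of $p$ as a power series multiple of $p'$.

\begin{proposition}{(Quasi-idempotence)}
For every bounded complex $X$ there is a homotopy equivalence $XQ\simeq\Omega(X)\otimes Q$. In particular
$$Q\otimes Q\simeq\prod_{i=1}^r\big(1+t^{1-2d_i}q^{2d_i}\big)\,Q .$$
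\end{proposition}

\begin{proof}
Let $\lambda$ run through a homogeneous basis of $\Omega(X)^*$. By proposition \ref{duality} the functionals $\lambda\otimes\varepsilon$ define a map $XQ\to\Omega(X)\otimes Q$ between local complexes. On $\pi$ it induces the same map as the composition
$$\Hom(R,XQ)\longrightarrow\omega(X)\otimes\omega(Q)\xrightarrow{\;1\otimes\varepsilon\;}\omega(X).$$
This chain map is natural in $X$, and it is a quasi-isomorphism when $X=R$ or $X\in\cI$. Hence it is a quasi-isomorphism for all bounded $X$, and lemma \ref{hurewicz} applies. Finally $\Omega(Q)$ is dual to $[Q,Q]$, which is given by theorem \ref{main theorem}.
\end{proof}

\begin{theorem}
The symmetrizer $P$ is homotopy equivalent to a complex of the form
$$\big(\,\kk[u_1,\ldots,u_r]\otimes Q,\;\;1\otimes d_Q+D\,\big),$$
where $D$ strictly lowers the homological degree of the first factor. The number of indecomposable summands of this complex in homological degree $-n$ is $O(n^{r-1})$.
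\end{theorem}

\begin{proof}
We construct local complexes $X_n$ of the stated form, with underlying object $A^{\geq-2n}\otimes Q$, together with chain maps $g_n\colon P\to X_n$ such that $\pi(g_n)$ is surjective with kernel $A^{<-2n}$. Begin with $X_{-1}=0$.

Given $g_n$, let $Z=\Cone(g_n)$ and $Y=A^{-2n-2}\otimes Q$. The connecting map identifies $\pi(Z)$ with $t^{-1}A^{<-2n}$, which vanishes above degree $-2n-3$. In this degree $\pi(Z)\cong\Omega(Z)$ by the Hurewicz lemma. So proposition \ref{duality} provides a chain map $f\colon Z\to t^{-1}Y$ which is an isomorphism on $\pi^{-2n-3}$. Set
$$X_{n+1}=t\Cone(f|_{X_n}).$$
Its underlying object is $X_n\oplus Y$. The other component of $f$ lifts $g_n$ to a chain map $g_{n+1}\colon P\to X_{n+1}$, and $\Cone(g_{n+1})\cong t\Cone(f)$. Thus the connecting map identifies $\pi(\Cone(g_{n+1}))$ with $t^{-1}A^{<-2n-2}$, which completes the inductive step.

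Since $Y$ lies in degrees $\leq-2n-2$, the complexes $X_n$ and the maps $g_n$ stabilize in each degree. The limit is a local complex, and the map to it from $P$ is an isomorphism on $\pi$. By lemma \ref{hurewicz} this map is a homotopy equivalence. The estimate holds because $Q$ is bounded and $\dim A^{-n}=O(n^{r-1})$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof section}

The proof is organized around the bigraded vector space
$$H=\Omega(Q).$$
We first show that $H$ is finite dimensional and compute its Euler characteristic. Next we make $H$ into a Hopf algebra, and deduce that it is generated by odd elements. Lastly we show that each generator comes from an endomorphism of $P$. For a finite dimensional bigraded space $G$ we write $\chi(G)=\sum_{n,a}(-1)^nq^a\dim G^{n,a}$.

\subsection{A Filtration by Rouquier Complexes}

\begin{lemma}\label{generation}
Let $X\in\Kom$, and suppose that $[F_x,X]=0$ for all $x\in W$ with $\ell(x)<l$. Then:
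\begin{enumerate}
\item $[B,X]=0$ for every Bott-Samelson bimodule $B$ of length less than $l$.
\item If $\ell(w)=l$ then there is an isomorphism $[E_w,X]\cong[F_w,X]$, natural among such complexes $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on the length $n<l$ of $B=B_{s_1}\cdots B_{s_n}$. The complex $F_{s_1}\cdots F_{s_n}$ has $B$ in degree zero, and its other terms are sums of shifts of shorter Bott-Samelson bimodules. Hence $[B,X]\cong[F_{s_1}\cdots F_{s_n},X]$. If the word is reduced this vanishes by hypothesis. In general it is unchanged by braid moves. By a theorem of Tits \cite[Theorem 3.3.1]{BB}, braid moves take a word which is not reduced to one with two equal adjacent letters. The Bott-Samelson bimodule of such a word is a sum of shifts of shorter ones.

(2) The complexes $F_w$ and $E_w$ have the same term $B$ in degree zero, so there are chain maps $F_w\to B\to E_w$. By (1) both induce isomorphisms on $[-,X]$.
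\end{proof}

Let $K$ be the Koszul resolution of the $R$-module $\kk$. We regard it as a complex of bimodules, consisting of $\binom{r}{j}$ copies of $q^{2j}R$ in homological degree $-j$.

\begin{proposition}\label{filtration}
The complex $Q$ is homotopy equivalent to a bounded finite symmetrizer which has a filtration with subquotients
$$Y_w=(t^{-1}q)^{\ell(w)}\,E_w\otimes K,\qquad w\in W.$$
Consequently $H$ is finite dimensional,
\begin{equation}\label{euler}
\chi(H)=\prod_{i=1}^r(1-q^{2d_i}),
\end{equation}
and
\begin{equation}\label{strip}
H^{n,a}=0\quad\text{unless}\quad0\leq n+a\leq r.
\end{equation}
\end{proposition}

\begin{proof}
List the elements $w_1,\ldots,w_{|W|}$ of $W$ in order of non-decreasing length. We construct complexes $Q=X_0\subset X_1\subset\cdots\subset X_{|W|}$ such that
$$[F_{w_j},X_i]=0\ \text{ for }j\leq i,\qquad[F_{w_j},X_i]\cong[F_{w_j},Q]\ \text{ for }j>i.$$
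Suppose that $X_{i-1}$ is given, and put $w=w_i$ and $l=\ell(w)$. By lemma \ref{generation} and proposition \ref{duality},
$$[E_w,X_{i-1}]\cong[F_w,X_{i-1}]\cong[F_w,Q]\cong\Omega(F_w)^*=(t^{-1}q)^l\,\kk .$$
Now $\Hom(E_w,X_{i-1})$ is a complex of graded right $R$-modules, and we have just seen that its homology is a single shifted copy of $\kk$. So it receives an $R$-linear quasi-isomorphism from $(t^{-1}q)^lK$. The adjoint of this quasi-isomorphism is a chain map
$$e\colon Y_w\to X_{i-1}.$$
Since $[E_w,E_w]=R$, the map $e$ induces an isomorphism on $[E_w,-]$. By (\ref{rouquier formula}) we have $[F_x,Y_w]=0$ for all $x\neq w$. Thus lemma \ref{generation} applies to $Y_w$ as well as to $X_{i-1}$, and $e$ induces an isomorphism on $[F_w,-]$. It follows that $X_i=\Cone(e)$ has the required properties.

The last complex $X_{|W|}$ is contractible by lemmas \ref{generation} and \ref{termwise}. Hence $Q\simeq t\,(X_{|W|}/Q)$, and this complex is filtered by the $Y_w$. It lies in degrees $\leq0$ and its term of degree zero is $R$, so it is a finite symmetrizer.

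Since $\omega(E_w)=(t^{-1}q)^{\ell(w)}\kk$, the space $\omega(Y_w)$ has dimension $\binom{r}{j}$ in bidegree $(-2\ell(w)-j,\;2\ell(w)+2j)$ for $0\leq j\leq r$, and it is zero in other bidegrees. This proves (\ref{strip}), and together with (\ref{poincare}) it proves (\ref{euler}).
\end{proof}

\subsection{The Hopf Algebra}
We call a bigraded bialgebra \emph{connected} if its part of homological degree zero is $\kk$ and all of its other homological degrees have the same sign. This is a connected Hopf algebra in the sense of \cite{MM}.

By proposition \ref{duality} there is a unique class $\mu\in[QQ,Q]$ corresponding to the functional $\varepsilon\otimes\varepsilon$ on $\Omega(QQ)=H\otimes H$.

\begin{proposition}\label{bialgebra}
The product $\Omega(\mu)\colon H\otimes H\to H$ is part of the structure of a connected bialgebra on $H$. The dual bialgebra $H^*$ is isomorphic, as an algebra, to $[Q,Q]$.
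\end{proposition}

\begin{proof}
The classes $\mu(\mu\otimes1)$ and $\mu(1\otimes\mu)$ both correspond to $\varepsilon\otimes\varepsilon\otimes\varepsilon$. The classes $\mu(\iota\otimes1)$, $\mu(1\otimes\iota)$ and $1_Q$ all correspond to $\varepsilon$. So the product is associative, with unit $1\in H^0=\kk$.

Identify $H^*$ with the algebra $[Q,Q]$ by means of proposition \ref{duality}, and let $\Delta\colon H^*\to H^*\otimes H^*$ be the transpose of the product. It is coassociative. Its counit is the projection to degree zero, which is an algebra map. It remains to check that $\Delta$ is an algebra map.

The tensor product of maps is a homomorphism of algebras $H^*\otimes H^*\to[QQ,QQ]$. For $a,b\in H^*$ the class $\mu\circ(a\otimes b)\in[QQ,Q]$ corresponds to the functional $a\otimes b$, while $a\circ\mu$ corresponds to the functional $\Delta(a)$. Therefore $\Delta(a)$ is the unique element of $H^*\otimes H^*$ such that
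$$a\circ\mu=\mu\circ\Delta(a).$$
It follows that $\Delta(1)=1\otimes1$. Moreover $ab\circ\mu=a\circ\mu\circ\Delta(b)=\mu\circ\Delta(a)\Delta(b)$, so that $\Delta(ab)=\Delta(a)\Delta(b)$.
\end{proof}

At this stage we do not know that $H$ is commutative or cocommutative. The following version of Hopf's theorem needs neither property. Apart from the exclusion of characteristic $2$, it is the only place where the characteristic of $\kk$ matters. We write $G_+$ for the augmentation ideal of $G$.

\begin{lemma}{(Hopf's Theorem)}\label{hopf}
Let $G$ be a finite dimensional connected bigraded bialgebra over $\kk$, and suppose that $\chi(G)$ is equal to $\prod_i(1-q^{2d_i})$ or to $\prod_i(1-q^{-2d_i})$.
\begin{enumerate}
\item Every even primitive element of $G$ is zero.
\item Linearly independent homogeneous primitives $x_1,\ldots,x_n$ generate a subalgebra isomorphic to the exterior algebra $\Lambda(x_1,\ldots,x_n)$.
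\item The space $G_+/G_+^2$ is odd. If homogeneous elements $\theta_1,\ldots,\theta_n\in G_+$ project to a basis of it, then the monomials $\theta_{i_1}\cdots\theta_{i_k}$ with $i_1<\cdots<i_k$ form a basis of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $x\neq0$ is a homogeneous even primitive, of $q$-degree $a$. Its homological degree is not zero, so there is a least $N\geq2$ with $x^N=0$. The coefficient of $x\otimes x^{N-1}$ in
$$0=\Delta(x^N)=\sum_i\binom{N}{i}x^i\otimes x^{N-i}$$
shows that $N=0$ in $\kk$. In characteristic zero this is a contradiction. Otherwise the characteristic divides $N$. The subalgebra $\kk[x]/(x^N)$ is a sub-bialgebra, and a connected Hopf algebra is free over any Hopf subalgebra \cite[Theorem 4.4]{MM}. A basis may be chosen to be homogeneous for both gradings. Hence
$$1+q^a+\cdots+q^{(N-1)a}\quad\text{divides}\quad\chi(G)\quad\text{in }\mathbb{Z}[q,q^{-1}].$$
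The constant term of $\chi(G)$ is $1$, so $a\neq0$. Then $\chi(G)$ vanishes at a complex root of unity of order $N|a|$, and so $N$ divides $2d_i$ for some $i$. This is impossible, since the characteristic is odd and does not divide $|W|=d_1\cdots d_r$.

(2) By (1) the $x_i$ are odd. Then $x_ix_j+x_jx_i$ is an even primitive, so it vanishes. We obtain a map of bialgebras $\Lambda(x_1,\ldots,x_n)\to G$. If it had a kernel, then a non-zero element of the kernel with homological degree closest to zero would be primitive. But the primitives of the exterior algebra are the linear combinations of its generators, and the map is injective on these.

(3) Let $\gr G=\bigoplus_kG_+^k/G_+^{k+1}$. Since $\Delta(G_+^k)\subset\sum_iG_+^i\otimes G_+^{k-i}$, this is again a connected bialgebra, and it has the same dimension as $G$ in each bidegree. It is generated by $G_+/G_+^2$, which consists of primitives. By (1) and (2), applied to $\gr G$, this space is odd and $\gr G$ is the exterior algebra on it. The monomials in question therefore project to a basis of $\gr G$.
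\end{proof}

By (\ref{euler}) and proposition \ref{bialgebra}, the lemma applies to both $H$ and $H^*$.

\subsection{Realizing the Generators}
Call a complex $X$ \emph{connected} if it lies in degrees $\leq0$, $X^0=R$ and $\Omega^0(X)=\kk$. For such a complex let $\varphi_X\in[X,Q]$ be the class which corresponds to the projection $\Omega(X)\to\Omega^0(X)$. By the definition of $\mu$,
\begin{equation}\label{multiplicative}
\varphi_{XY}=\mu\circ(\varphi_X\otimes\varphi_Y).
\end{equation}

Let $u\in A$ have bidegree $(n,a)$, where $n$ is even and negative. The complex $C=\Cone(u\colon t^nq^aP\to P)$ is local and connected. The space $\Omega(C)$ has a basis $\{1,e\}$ given by the two copies of $R$, and we define
$$\theta(u)=\Omega(\varphi_C)(e)\in H^{n-1,\,a}.$$

Given elements $u_1,\ldots,u_j$ of this kind, with bidegrees $(n_i,a_i)$, set $\theta_i=\theta(u_i)$ and form the Koszul complexes
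$$K_0=P,\qquad K_i=K_{i-1}\otimes\Cone(u_i).$$
They are local and connected. Write $\varphi_i=\varphi_{K_i}$, and let $\kappa_i\in\pi^0(K_i)$ be the class of the inclusion of $R$. We record two properties of these complexes. First, by (\ref{multiplicative}) the map $\Omega(\varphi_j)$ takes the standard basis of $\Omega(K_j)$ to the $2^j$ ordered monomials in $\theta_1,\ldots,\theta_j$. Second, by corollary \ref{commutativity} there are long exact sequences of $A$-modules
\begin{equation}\label{les}
\pi^{k-n_i}(K_{i-1})\xrightarrow{\;u_i\;}\pi^k(K_{i-1})\longrightarrow\pi^k(K_i)\longrightarrow\pi^{k+1-n_i}(K_{i-1}),
\end{equation}
in which the middle map sends $\kappa_{i-1}$ to $\kappa_i$.

\begin{lemma}{(Adding a Generator)}\label{adding}
Suppose that $j\geq0$ and that the images of $\theta_1,\ldots,\theta_j$ in $H_+/H_+^2$ are linearly independent but do not span. Then there is a homogeneous $u\in A$, of even negative homological degree, such that the images of $\theta_1,\ldots,\theta_j,\theta(u)$ are linearly independent.
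\end{lemma}

\begin{proof}
Extend $\theta_1,\ldots,\theta_j$ by homogeneous elements to a family which projects to a basis of $H_+/H_+^2$. Let $m$ be the largest homological degree of a new element. By lemma \ref{hopf} the number $m$ is odd, the map $\Omega(\varphi_j)$ is injective, and its cokernel has a basis consisting of the ordered monomials which involve a new element. All generators have negative degree. So the cokernel vanishes above degree $m$, and in degree $m$ its basis consists of the new elements of that degree. It is therefore enough to find $u$ such that $\theta(u)$ has degree $m$ and is non-zero in $\coker\Omega(\varphi_j)$.

Complete $\varphi_j$ to a distinguished triangle of local complexes
$$Z\longrightarrow K_j\xrightarrow{\;\varphi_j\;}Q\longrightarrow t^{-1}Z .$$
Then $\Omega(t^{-1}Z)=\coker\Omega(\varphi_j)$. Let $n=m+1$, an even number which is at most zero. By the Hurewicz lemma
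$$\pi^k(Z)=0\ \text{ for }k>n,\qquad\pi^n(Z)\cong\Omega^n(Z)\neq0 .$$
The same lemma shows that $\pi^0(K_j)\to\pi^0(Q)$ is an isomorphism. Since $\pi^{-1}(Q)=0$ we get $\pi^0(Z)=0$, and so $n$ is negative.

We claim that
\begin{equation}\label{parity}
\pi^k(K_i)=0\qquad\text{for }0\leq i\leq j\text{ and all odd }k>n .
\end{equation}
For $i=j$ this holds because $\pi^k(K_j)$ embeds in $\pi^k(Q)=0$. Suppose that it holds for some $i\geq1$. By (\ref{les}), for odd $k>n$ the group $\pi^k(K_{i-1})$ is a quotient of $\pi^{k-n_i}(K_{i-1})$. The number $k-n_i$ is odd and larger than $k$, and $\pi(K_{i-1})$ vanishes in positive degrees. Descending induction on $k$ now proves the claim for $i-1$.

Choose a non-zero class $z\in\pi^n(Z)$, homogeneous of some $q$-degree $a$. It is a map $z\colon t^nq^aP\to Z$ with $\Omega(z)\neq0$. By (\ref{parity}) the last group in (\ref{les}) vanishes when $k=n$. So all of the maps
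$$A^n=\pi^n(K_0)\to\pi^n(K_1)\to\cdots\to\pi^n(K_j)$$
are surjective, and the image of $z$ in $\pi^n(K_j)$ is equal to $\kappa_ju$ for some $u\in A^{n,a}$. In other words, the left square below commutes up to homotopy. We complete it to a map of triangles.
$$\begin{CD}
t^nq^aP @>{u}>> P @>>> \Cone(u) @>>> t^{n-1}q^aP\\
@V{z}VV @V{\kappa_j}VV @V{\psi}VV @V{t^{-1}z}VV\\
Z @>>> K_j @>{\varphi_j}>> Q @>>> t^{-1}Z
\end{CD}$$
The middle square shows that $\Omega(\psi)(1)=1$. Since $\psi$ has bidegree zero, $\varepsilon\circ\Omega(\psi)$ is the projection to degree zero, and proposition \ref{duality} gives $\psi=\varphi_{\Cone(u)}$. Apply $\Omega$ to the right square and evaluate on $e$. We find that the image of $\theta(u)$ in $\Omega(t^{-1}Z)=\coker\Omega(\varphi_j)$ is $\pm\Omega(z)(1)$, which is not zero.
\end{proof}

\subsection{Completion of the Proof}
Let $\rho=\dim H_+/H_+^2$. Applying lemma \ref{adding} repeatedly we obtain $u_1,\ldots,u_\rho\in A$ such that $\theta_1,\ldots,\theta_\rho$ project to a basis of $H_+/H_+^2$. By lemma \ref{hopf} the map $\Omega(\varphi_\rho)$ is an isomorphism. By lemma \ref{hurewicz} and proposition \ref{absorption},
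\begin{equation}\label{koszul}
Q\simeq K_\rho\simeq\Cone(u_1)\otimes\cdots\otimes\Cone(u_\rho).
\end{equation}

\subsubsection{The ring structure}
The elements $u_i$ are even, so they commute by corollary \ref{commutativity}. We show by descending induction on $i$ that the monomials in $u_{i+1},\ldots,u_\rho$, applied to $\kappa_i$, form a basis of $\pi(K_i)$. For $i=\rho$ this says that $\pi(Q)=\kk$.

Suppose that it holds for some $i\geq1$. Then $\kappa_i$ generates $\pi(K_i)$ as an $A$-module, so the map $\pi(K_{i-1})\to\pi(K_i)$ is surjective. Thus (\ref{les}) becomes a short exact sequence
$$0\longrightarrow t^{n_i}q^{a_i}\pi(K_{i-1})\xrightarrow{\;u_i\;}\pi(K_{i-1})\longrightarrow\pi(K_i)\longrightarrow0 .$$
Since $\pi(K_{i-1})$ lies in degrees $\leq0$ and $n_i<0$, we obtain a basis of $\pi(K_{i-1})$ by lifting a homogeneous basis of $\pi(K_i)$ and multiplying it by the powers of $u_i$. This is the statement for $i-1$. For $i=0$ it reads
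$$A=\kk[u_1,\ldots,u_\rho].$$

\subsubsection{The $q$-degrees}
The $\theta_i$ are odd and their ordered monomials form a basis of $H$. Comparing with (\ref{euler}),
$$\prod_{i=1}^{\rho}(1-q^{a_i})=\prod_{i=1}^r(1-q^{2d_i}).$$
No $a_i$ is zero, since the right side is not zero. No $a_i$ is negative, since the right side contains no negative power of $q$. The lowest non-constant terms of the two sides show that $\min a_i=\min 2d_i$. Cancelling the corresponding factors and repeating, we find that $\rho=r$ and that $a_i=2d_i$ for a suitable numbering of the degrees.

\subsubsection{The homological degrees}
Let $c_i=(n_i-1)+a_i$ be the sum of the two degrees of $\theta_i$. It is odd, and it is non-negative by (\ref{strip}). Thus $c_i\geq1$. On the other hand $\theta_1\cdots\theta_r\neq0$, so (\ref{strip}) also gives $c_1+\cdots+c_r\leq r$. Therefore $c_i=1$ for every $i$, that is,
$$n_i=2-2d_i .$$
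This proves part (1) of theorem \ref{main theorem}. Part (2) is (\ref{koszul}) together with proposition \ref{filtration}.

\subsubsection{The exterior algebra}
The space of primitives of the bialgebra $H^*=[Q,Q]$ is dual to $H_+/H_+^2$. It therefore has a basis of $r$ elements, of bidegrees $(2d_i-1,-2d_i)$. By lemma \ref{hopf} these generate an exterior subalgebra of dimension $2^r$. Since $\dim H=2^r$, this subalgebra is all of $[Q,Q]$. This proves part (3), and completes the proof of theorem \ref{main theorem}. \qed

\end{document}
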